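\documentclass[reprint,amsmath,amssymb,aps,prl,nofootinbib]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Spontaneous Ratchet Currents without Phase Separation in an Active Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mirror-symmetric permeable barrier can pump active particles around a periodic domain. This effect was recently found numerically in the partially-wet states of a phase-separated active lattice gas. We prove that the exact hydrodynamic equation of this model has current-carrying steady states, with no truncation of the orientational moments, and that they require neither wetting nor phase separation. A rectangular barrier of any width and suitable height breaks the symmetry at activities strictly below the critical point, however large the system. For narrow barriers of any symmetric shape, we obtain the limiting current and the departure from the binodal in closed form. The partially-wet state then continues through the critical point into the one-phase region.
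\end{abstract}

\maketitle

\textit{Introduction--}
Self-propelled particles break detailed balance individually, yet their collective behaviour often resembles that of a passive fluid. The best-known example is motility-induced phase separation (MIPS), in which repulsive particles form a liquid and a vapour once the P\'eclet number $\Pe$ exceeds a critical value $\Pe^*$~\cite{Cates2015}. Active lattice gases provide a setting where this happens within an exact hydrodynamic equation~\cite{KH2018,Mason2023a}.

The resemblance is weaker near boundaries. Asymmetric obstacles rectify active motion into steady currents~\cite{Reichhardt2017,Nikola2016}, and currents also enter the laws for contact angles and capillary rise~\cite{Zhao2026,Dong2026}. On a permeable barrier, a phase-separated active fluid undergoes a transition between full and partial wetting~\cite{Turci2021,GCJ}.

Grodzinski, Jack and Cates~\cite{GJC} discovered that the partially-wet state carries a current through the barrier, although the barrier is symmetric. They found these states numerically, and related the current exactly to the force on the barrier. They also explained the instability with a Cahn--Hilliard equation containing a point pump. That model was obtained by closing the moment hierarchy and discarding the other effects of the barrier, so it does not predict the size of the current. In Refs.~\cite{GJC,GCJ} the effect is tied to liquid--vapour coexistence, and states with $\Pe<\Pe^*$ are classed as homogeneous.

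In this Letter, we establish two results for the same hydrodynamic equation. First, spontaneous currents occur for $\Pe<\Pe^*$, where there is no phase coexistence at any density. We prove this for rectangular barriers of every width, starting from an exact nonuniform solution. Second, for narrow barriers of any symmetric shape, we derive a reduced model with explicit coefficients and solve it. We prove that its current-carrying states persist in the full equation, below, at and above $\Pe^*$.

Spontaneous transport in symmetric environments is known for coupled Brownian motors~\cite{Julicher1995,Reimann2002} and for mobile objects in an active bath~\cite{Kim2024}. Here the obstacle is fixed, and the particles interact only by exclusion.

\textit{Model--}
We consider planar profiles on a ring of length $\ell_s$, in the units of~\cite{GJC}. The density $f(x,\theta,t)$ of particles with orientation $\theta$ obeys~\cite{Mason2023a,GCJ}
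\begin{align}
\partial_t f={}&\big[d_s f'+\mathcal D f\rho'+f(1-\rho)V'\big]'\nonumber\\
&-\Pe\big[(\mathcal D-1)fp+d_sf\cos\theta\big]'+\partial_\theta^2f .
\label{eq:full}
\end{align}
Primes denote spatial derivatives, $\rho=\int f\,\dd\theta$, $p=\int f\cos\theta\,\dd\theta$ and $\mathcal D=(1-d_s)/\rho$. The barrier is $V(x)=\epsilon U(x/w)$, where $U\geq0$ is even, bounded, supported in $[-\frac12,\frac12]$, and has positive integral. We take $f$ even in $\theta$, and write
\[
s=\rho\,d_s(\rho),\qquad \sigma=\rho(1-\rho),\qquad a=\Pe^2/2 .
\]

Define $\mu$ by $\rho=r(\mu-V)$, where $r(\mu)=1/(1+e^{-\mu})$. With $f=\rho g$, the spatial flux in \eqref{eq:full} is $gJ+s[\Pe(\cos\theta-m_1)g-g']$, where $J$ is the density current and $m_n=\int g\cos n\theta\,\dd\theta$. Hence \eqref{eq:full} is equivalent to
\begin{gather}
\partial_t\rho=-J',\qquad J=\sigma(\Pe\,m_1-\mu'),\label{eq:J}\\
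\partial_t(\rho m_n)=-j_n'-n^2\rho m_n\qquad(n\geq1),\label{eq:mn}\\
j_n=(J-s\Pe\,m_1)m_n+s\big[\tfrac{\Pe}{2}(m_{n-1}+m_{n+1})-m_n'\big],\nonumber
\end{gather}
with $m_0=1$. No derivative of $V$ appears, so these equations also apply, in weak form, to discontinuous barriers.

\textit{Ratchet Currents--}
Let $Q=\ln(1+e^\mu)+\Pe\,j_1$. In a steady state $J$ is constant and $j_1'=-\rho m_1$, so \eqref{eq:J} gives
\begin{equation}
Q'=\big[r(\mu)-\rho\big]\mu'-\frac{J}{1-\rho}.
\label{eq:pump}
\end{equation}
This is a local form of the force--current relation of~\cite{Nikola2016,GJC}. The factor $r(\mu)-\rho$ is non-negative and vanishes outside the barrier. The barrier thus converts a difference in $\mu$ into a step in $Q$ of the same sign.

In a uniform fluid, $Q$ equals the pressure $P(\rho)=-\ln(1-\rho)+as(\rho)$, and the collective diffusivity is
\begin{equation}
D(\rho)=(1-\rho)\frac{\dd P}{\dd\rho}=1+a(1-\rho)\frac{\dd s}{\dd\rho}.
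\end{equation}
The critical point $(\rho_c,\Pe^*)$ is where $D$ first vanishes. A subscript $c$ denotes a value at $\rho_c$ with $V=0$, so $D_c=1-(\Pe/\Pe^*)^2$. For $\Pe<\Pe^*$ the pressure is strictly increasing, and bulk phases cannot coexist.

We assume only that $d_s$ is smooth and decreases from $1$ to $0$, and that the global minimum of $D$ at $\rho_c$ is nondegenerate. All quoted numbers use the standard approximation~\cite{Mason2023b}
\[
d_s=(1-\rho)\Big[1-c_0\rho+\frac{c_0(2c_0-1)}{2c_0+1}\rho^2\Big],\qquad c_0=\frac\pi2-1,
\]
which has these properties and gives $\rho_c=0.658$ and $\Pe^*=4.277$.\footnote{Refs.~\cite{GJC,GCJ} quote $0.659$ and $4.33$. Every activity that we call subcritical is below both values of $\Pe^*$.}

\textit{Currents without Phase Separation--}
Since $s(0)=0$ and $\dd s/\dd\rho<0$ at $\rho_c$, there is a density $\rho_1<\rho_c$ with $s(\rho_1)=s_c$. Take a rectangular barrier, $U=1$, with height $\epsilon_0$ fixed by $r(\mu_c-\epsilon_0)=\rho_1$. The values are $\rho_1=0.205$ and $\epsilon_0=2.01$. Then
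\begin{equation}
f_0=\frac1{2\pi}
\begin{cases}\rho_1,&|x|<w/2,\\ \rho_c,&|x|>w/2\end{cases}
\label{eq:f0}
\end{equation}
is an exact steady state for every $\Pe$. Indeed $\mu$ is constant and all $m_{n\geq1}$ vanish, while the only nonzero flux, $j_1=\Pe\,s_c/2$, is uniform. The Appendix proves the following.

\textit{Result 1.} For every width $w>0$ there is a $\Pe_1<\Pe^*$ such that, for all sufficiently large $\ell_s$:

\textit{(i) Instability.} For $\Pe_1\leq\Pe\leq\Pe^*$, the state \eqref{eq:f0} has a mirror-antisymmetric mode with a real positive growth rate.

\textit{(ii) Steady current.} For each small $\alpha>0$ there is a $\Pe<\Pe_1$ at which \eqref{eq:full} has a steady state within $O(\alpha)$ of $f_0$, with $\mu(\pm w/2)=\mu_c\pm\alpha$ and $J>0$. Its mirror image carries the current $-J$.

For sufficiently wide barriers, $f_0$ is already unstable at $\Pe=3.9$, and the states in (ii) occur below this value.

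The gap $\Pe^*-\Pe_1$ does not depend on $\ell_s$, so this is not a finite-size shift of MIPS. Physically, a small tilt of $\mu$ across the barrier produces a pressure step through \eqref{eq:pump}. The surrounding fluid responds by increasing the tilt. Its compressibility diverges at $\Pe^*$, so the feedback becomes self-sustaining before the critical point is reached.

\textit{Narrow Barriers--}
To follow the current through the critical point, we take $w\to0$ for a general shape $U$. The matching condition $s(\rho_1)=s_c$ becomes $N(\mu_c,\epsilon_0)=0$, where
\begin{equation}
N(\mu,\epsilon)=\int\Big[1-\frac{s(r(\mu))}{s(r(\mu-\epsilon U(y)))}\Big]\dd y .
\label{eq:N}
\end{equation}
A root $\epsilon_0>0$ always exists, because $N(\mu_c,\epsilon)$ is positive for small $\epsilon$ and tends to $-\infty$ for large $\epsilon$. Define the positive constants
\begin{gather}
\Delta=\int\big[\rho_c-r(\mu_c-\epsilon_0U)\big]\dd y,\nonumber\\
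\kappa=s_c\Big[1+\frac{\Pe^{*2}d_s(\rho_c)}{16}\Big],\qquad
b=\frac{\rho_c\sigma_c^2}{6}\frac{\dd^2D}{\dd\rho^2},
\end{gather}
with the derivative taken at the critical point. The barrier sets a length and an amplitude,
\begin{equation}
\xi=\frac{2\kappa}{w\Delta},\qquad u_*=\frac{w\Delta}{2\sqrt{\kappa b}} .
\end{equation}
We fix the mean density at $\rho_c$, as in~\cite{GJC}, and hold fixed
\begin{equation}
\tau=\frac{\rho_cD_c}{bu_*^2},\qquad \Lambda=\frac{\ell_s}{\xi},\qquad
\epsilon_1=\frac{\epsilon-\epsilon_0}{u_*}.
\end{equation}
Note that $\tau>0$ means $\Pe<\Pe^*$.

Write $\mu\simeq\mu_c+u_*\phi$ and $Q\simeq P(\rho_c)+bu_*^3q$, as functions of $X=x/\xi$ and $T=\kappa t/(\rho_c\xi^4)$. The reduced model is
\begin{equation}
\partial_T\phi=q'',\qquad q=-\phi''+\tau\phi+\phi^3,
\label{eq:CH}
\end{equation}
with $\int\phi\,\dd X=0$. At $X=0$ both $\phi$ and $q'$ are continuous, while
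\begin{align}
\phi'(0^+)-\phi'(0^-)&=\gamma\phi(0)-h,\label{eq:kink}\\
q(0^+)-q(0^-)&=\phi'(0^+)+\phi'(0^-).\label{eq:jump}
\end{align}
Here, with derivatives taken at $(\mu_c,\epsilon_0)$,
\begin{equation}
\gamma=\frac{\Pe^{*2}s_c}{\Delta}\,\partial_\mu N>0,\qquad
h=-\frac{\Pe^{*2}s_c}{\Delta}\,\epsilon_1\partial_\epsilon N .
\label{eq:gh}
\end{equation}

The bulk equation \eqref{eq:CH} is familiar near the onset of MIPS~\cite{Speck2014,Neville2024}. Condition \eqref{eq:jump} is the point pump proposed in~\cite{GJC}, whose strength is now identified with the depletion $w\Delta$. It comes with a surface term \eqref{eq:kink} of the kind found in Cahn's theory~\cite{Cahn1977}, which is of the same order. For steady states, the Appendix controls the errors in this reduction and proves the following.

\textit{Result 2.} Suppose that either $h=0$ and $\tau<1$, or
\begin{equation}
0\leq\tau<1,\qquad |h|<(\gamma+2)\sqrt{2(1-\tau)} .
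\label{eq:region}
\end{equation}
Fix $\Lambda$ sufficiently large. Then for all sufficiently small $w$, the full equation \eqref{eq:full} has a mirror pair of steady states with mean density $\rho_c$ and $J\neq0$. For $h=0$ they satisfy
\begin{gather}
\lim_{\Lambda\to\infty}\lim_{w\to0}\frac{|J|\,\ell_s}{(1-\rho_c)\,b\,u_*^3}=2A(\tau+A^2),\label{eq:current}\\
A^2=\frac{3+\sqrt{9-8\tau}}{4}-\tau,\qquad A>0 .\label{eq:A}
\end{gather}
In the same limit, the bulk densities on the two sides of the barrier are $\rho_c\pm\sigma_cu_*A$.

\textit{Crossing the Critical Point--}
Result 2 includes narrow barriers with the cosine shape of~\cite{GJC}. For $\tau<0$ it describes the partially-wet state, with liquid on one side of the barrier and vapour on the other. The binodal of \eqref{eq:CH} is $\phi^2=-\tau$, so the first term of \eqref{eq:A} gives the departure from the binodal identified in~\cite{GJC}.

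At $\tau=0$ the binodal closes, but the ratchet state has $A^2=3/2$ and the current \eqref{eq:current} is analytic in $\tau$. For a rectangular barrier it is $|J|\ell_s\simeq0.50\,w^3$ there. In Cahn's theory, the range of surface fields that gives partial wetting shrinks to a point at criticality~\cite{Cahn1977}. Here, asymmetric states survive throughout $|h|<\sqrt2(\gamma+2)$.

The current vanishes only at $\tau=1$, as $(1-\tau)^{1/2}$. This corresponds to the linear threshold of the point-pump model of~\cite{GJC}. In microscopic terms it reads
\begin{equation}
1-\Big(\frac{\Pe}{\Pe^*}\Big)^2\simeq\frac{(w\Delta)^2}{4\kappa\rho_c},
\end{equation}
which is $0.43\,w^2$ for a rectangular barrier.

We also prove that the $h=0$ states are linearly stable under the reduced dynamics \eqref{eq:CH}--\eqref{eq:jump}, for every $\tau<1$ and large $\Lambda$. The reduction of the \emph{time-dependent} equation rests on power counting, so we do not claim a stability theorem for \eqref{eq:full} itself.

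\textit{Conclusion--}
We have proved that a symmetric repulsive barrier sustains spontaneous currents in the exact hydrodynamics of an active lattice gas, and that phase separation is not needed. For narrow barriers, partial wetting is one part of a branch of ratchet states that begins in the one-phase region. An asymmetric density profile is therefore not sufficient evidence of active wetting near the critical point.

Our results concern planar profiles of the noiseless equation. They do not cover the cosine barrier at the unit width used in~\cite{GJC}, nor activities far above $\Pe^*$. They do suggest looking for a current in that system just below $\Pe^*$, at heights near the root of \eqref{eq:N}. Transverse perturbations and the effect of noise remain open.

\section{APPENDIX}

We seek weak solutions with $\mu\in H^1$ and with moments in the space $\mathcal W$ defined by $\|m\|_{\mathcal W}^2=\sum_n\int(m_n'^2+n^2m_n^2)$. For $\ell_s\geq1$ we have $\sum_n\|m_n\|_\infty^2\leq C\|m\|_{\mathcal W}^2$, with $C$ independent of $\ell_s$. We write $B=[-w/2,w/2]$.

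Any such steady solution has $f>0$. To see this, freeze $\rho$, $J$ and $m_1$. Then $g$ is a stationary solution of a uniformly elliptic Fokker--Planck equation with bounded coefficients on a torus. Such solutions have one sign, and $\int g\,\dd\theta=1$.

\subsection{Instability of the Rectangular Barrier}

We first clamp $\mu(\pm w/2)=\mu_c\pm\alpha$, and let $J$ take separate constant values $J_{\rm in}$ and $J_{\rm out}$ inside and outside $B$. A clamped solution is a true steady state if $J_{\rm in}=J_{\rm out}$.

\textit{Linear response.} Linearise about \eqref{eq:f0}, with $\nu=\mu-\mu_c$ and $v=\Pe\,m_1=\nu'+J/\sigma$. The moments with $n\geq2$ obey $(\mathcal Lm)_n=-\frac12s_cv'\delta_{n2}$, where
\[
(\mathcal Lm)_n=-s_cm_n''+n^2\rho m_n+\tfrac12\Pe\,s_c(m_{n-1}+m_{n+1})'
\]
and $m_1$ is omitted. Because $s_c$ is constant, the last term is antisymmetric. So $\mathcal L$ is coercive, with $\langle m,\mathcal Lm\rangle\geq4\int\rho m_2^2$.

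The transpose of $\mathcal L$ is its conjugate under $m_n\mapsto(-1)^nm_n$. Hence the block $(\mathcal L^{-1})_{22}$ is symmetric, and Cauchy--Schwarz gives $0\leq(\mathcal L^{-1})_{22}\leq1/(4\rho)$. The operator $\mathcal Kv=-s_cv''+as_cm_2'$ is therefore symmetric, with
\begin{equation}
\int s_cv'^2\leq\langle v,\mathcal Kv\rangle\leq\int s_c\Big(1+\frac{\Pe^2d_s}{16}\Big)v'^2 .
\label{eq:sandwich}
\end{equation}

Since $a\,\dd s/\dd\mu=\rho(D-1)$, the $n=1$ equation is $\mathcal Kv+\rho v+[\rho(D-1)\nu]'=0$. Expanding the derivative gives
\begin{equation}
\mathcal Kv+\rho D\nu'+\frac{J}{1-\rho}=\alpha\beta\,d .
\label{eq:lin}
\end{equation}
Here $d=\delta(x-\frac w2)+\delta(x+\frac w2)$ and $\beta=\rho_1D_1-\rho_cD_c+\Delta$, with $D_1=D(\rho_1)$ and $\Delta=\rho_c-\rho_1$.

Let an overbar denote the average over $B$ or over its complement, as appropriate. Testing \eqref{eq:lin} with $v$, and using $\nu'-\overline{\nu'}=v-\bar v$, gives
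\begin{multline}
\langle v,\mathcal Kv\rangle+\int\rho\big[D(v-\bar v)^2+\bar v^2\big]\\
=\alpha\beta\langle d,v\rangle-\int\rho(D-1)\overline{\nu'}\,\bar v .
\label{eq:energy}
\end{multline}
The clamp fixes $\overline{\nu'}=2\alpha/w$ inside and $-2\alpha/(\ell_s-w)$ outside.

For $0\leq\Pe\leq\Pe^*$ we have $D\geq0$. Then $\alpha=0$ forces $v=0$, and hence $\nu=m_n=0$. The clamped operator is coercive at $\Pe=0$, and the terms containing $\Pe$ are compact. It is therefore invertible throughout $[0,\Pe^*]$. The implicit function theorem now solves the nonlinear clamped problem for small $\alpha$, continuously and uniformly in $\Pe$, with
\begin{equation}
J_{\rm in}-J_{\rm out}=\alpha\,\Gamma(\Pe)+O(\alpha^2).
\label{eq:Gamma}
\end{equation}

\textit{Sign of $\Gamma$.} Set $\alpha=1$ in the linear problem. At $\Pe=0$ we have $J=-\sigma\overline{\nu'}$, so $\Gamma(0)<0$.

For general $\Pe$, the right side of \eqref{eq:energy} is at most $C(w)$ times the square root of the left side. Both are thus bounded uniformly in $\Pe\leq\Pe^*$ and $\ell_s\geq w+1$. In particular $J_{\rm out}=O(\ell_s^{-1/2})$.

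Now test \eqref{eq:lin} with a function that equals $1$ on $B$ and falls linearly to zero over a distance $R$ on each side. Cauchy--Schwarz, \eqref{eq:sandwich} and \eqref{eq:energy} give
\[
\frac{wJ_{\rm in}}{1-\rho_1}=2\Delta-2\rho_cD_c+O\big(R^{-1/2}+\sqrt{D_cR}+R\ell_s^{-1/2}\big).
\]
Choose $R$ large, then $D_c$ small, then $\ell_s$ large. This yields $\Gamma>0$ on an interval $[\Pe_1,\Pe^*]$ that is independent of $\ell_s$.

\textit{Proof of (ii).} For small $\alpha$, the expression \eqref{eq:Gamma} changes sign between $0$ and $\Pe_1$, so it has a zero. Integrating \eqref{eq:pump} for the resulting steady state gives
\[
J\oint\frac{\dd x}{1-\rho}=\int_{\mu_c-\alpha}^{\mu_c+\alpha}\big[r(\mu)-r(\mu-\epsilon_0)\big]\dd\mu>0 .
\]

\textit{Proof of (i).} In the antisymmetric sector, write the unclamped linear dynamics of $y=(\nu,m_1,\dots)$ as $\mathcal M\partial_ty=-\mathcal Ty$, with $\mathcal M=\mathrm{diag}(\sigma,\rho,\rho,\dots)$. The operator $\mathcal T+\omega\mathcal M$ is a compact perturbation of a coercive one. Whenever it is invertible it has a Leray--Schauder index $\pm1$, the analogue of the sign of a determinant.

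The clamped operator is the compression of $\mathcal T$ to $\nu(w/2)=0$. Its index is $+1$, by continuation from $\Pe=0$. Testing $J'$ with the piecewise linear function equal to $\pm1$ at $\pm w/2$ shows that its Schur complement is $-2\Gamma$. Hence $\mathcal T$ has index $-1$ when $\Gamma>0$. For large $\omega$, the operator $\mathcal T+\omega\mathcal M$ is coercive and has index $+1$. It must therefore have a kernel at some $\omega>0$.

\textit{Wide barriers.} Let $\ell_s\to\infty$ at fixed $D_c>0$. Put $\mathcal A=\mathcal K+\rho D$, $c=J_{\rm in}/\sigma(\rho_1)$ and $e=\rho_1D_1\mathbf 1_B$. By \eqref{eq:energy}, $v$ is bounded in $H^1$, and its weak limits satisfy
\[
\mathcal Av=\beta d+(1-D_1^{-1})c\,e,\qquad \int_Bv=2+wc .
\]
By \eqref{eq:sandwich}, $G_1\leq\mathcal A^{-1}\leq G_0$. Here $G_0$ and $G_1$ are the inverses of $-\partial_xK\partial_x+\rho D$, with $K$ the lower and upper stiffness in \eqref{eq:sandwich}.

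Let $Z_1$ and $Z_c$ be the values of $\sqrt{K\rho D}$ inside and outside $B$, and let $\Sigma=Z_1+Z_c$. Matching exponentials gives, up to terms that vanish as $w\to\infty$,
\begin{gather*}
\langle d,Gd\rangle=2/\Sigma,\qquad \langle e,Gd\rangle=2Z_1/\Sigma,\\
\langle e,Ge\rangle=\rho_1D_1w-2Z_1Z_c/\Sigma .
\end{gather*}
Evaluating $\langle e,v\rangle$ then yields
\[
[\rho_1w+O(1)]\,c=\beta\langle e,\mathcal A^{-1}d\rangle-2\rho_1D_1 .
\]
The operator bounds also imply
\begin{multline*}
2\langle e,\mathcal A^{-1}d\rangle\geq\langle e,(G_0+G_1)d\rangle\\
-\sqrt{\langle e,(G_0-G_1)e\rangle\langle d,(G_0-G_1)d\rangle}.
\end{multline*}
At $\Pe=3.9$ we have $\rho_1D_1=0.740$, $\rho_cD_c=0.111$ and $\beta=1.082$. The pair $(Z_1,Z_c)/\sqrt{s_c}$ is $(0.860,0.333)$ for $G_0$ and $(1.111,0.366)$ for $G_1$. For large $w$ this gives
\[
\tfrac12\langle e,\mathcal A^{-1}d\rangle\geq0.736-0.038>0.684\simeq\rho_1D_1/\beta .
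\]
So $c>0$ and $\Gamma(3.9)>0$, which completes Result 1.

\subsection{Derivation of the Reduced Model}

We first check that $\gamma>0$. At $\Pe^*$ we have $D\geq0=D_c$, and $d_s$ is decreasing. So $\dd\ln s/\dd\mu=(D-1)/(ad_s)$ is larger at every $\rho<\rho_c$ than at $\rho_c$. Differentiating \eqref{eq:N} then gives $\partial_\mu N>0$.

In a steady state of the reduced model, $q=q_0-\mathcal JX$ on $(0,\Lambda)$. For given $\mathcal J$, Eqs.~\eqref{eq:CH} and \eqref{eq:kink} say that $\phi$ is a critical point of
\begin{multline}
E=\int_0^\Lambda\Big(\frac{\phi'^2}2+\frac{\tau\phi^2}2+\frac{\phi^4}4+\mathcal JX\phi\Big)\dd X\\
+\frac\gamma2\phi(0)^2-h\phi(0)
\label{eq:E}
\end{multline}
among periodic functions of zero mean, with multiplier $q_0$. The remaining condition \eqref{eq:jump} is $\mathcal R=0$, where
\[
\mathcal R=\phi'(0^+)+\phi'(0^-)-\mathcal J\Lambda .
\]

\textit{Lemma.} Let $\phi_{\mathcal J}$, for $\mathcal J\in[\mathcal J_1,\mathcal J_2]$, be a continuous family of such critical points, with Hessian positive definite on functions of zero mean. Suppose that $\mathcal R(\mathcal J_1)\mathcal R(\mathcal J_2)<0$. Then for small $w$, Eq.~\eqref{eq:full} has a steady state with mean density $\rho_c$ and
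\begin{equation}
J=(1-\rho_c)bu_*^3\mathcal J/\xi,\qquad \mathcal J\in[\mathcal J_1,\mathcal J_2].
\label{eq:Jscale}
\end{equation}
As $w\to0$, we have $\mathcal R(\mathcal J)\to0$, and $(\mu-\mu_c)/u_*-\phi_{\mathcal J}\to0$ uniformly.

The proof has five steps. We write $O_p(\cdot)$ for a bound in $L^p(\dd x)$, and recall that $\ell_s=O(1/w)$. All bounds are uniform for $(\phi,q_0,\mathcal J)$ in bounded subsets of $H^1\times\mathbb R^2$.

\textit{(1) Change of variables.} Let $\vartheta''(x)$ be $\Pe^{*2}/2$ times the integrand of $N(\mu_c,\epsilon_0)$ at $y=x/w$. This is even and has zero integral. So $\vartheta$ can be chosen even and supported in $B$, with $\vartheta=O(w^2)$ and $\vartheta'=O(w)$. Set
\begin{gather*}
\mu=\mu_c+\vartheta+u,\qquad u=u_*\phi(x/\xi),\\
\Pe\,m_1=\vartheta'+v,\qquad v=u'+J/\sigma=O_2(w^{3/2}),\\
m_2=\vartheta/2+k_2,\qquad m_n=k_n\quad(n\geq3).
\end{gather*}
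Define $Q$ by integrating \eqref{eq:pump} once around the ring, starting from $P(\rho_c)+bu_*^3q_0$ at $x=w/2$. The $n=1$ equation holds if $Q$ is periodic and equals $\ln(1+e^\mu)+\Pe\,j_1$. With $r=r(\mu)$, the second requirement reads
\begin{align}
v'={}&ak_2+S,\label{eq:v}\\
S={}&a\Big[1-\frac{s(r)}{s(\rho)}\Big]-\vartheta''+\frac{a\vartheta}2-(\Pe\,m_1)^2\nonumber\\
&+\frac{P(r)-Q+\Pe\,Jm_1}{s(\rho)} .\nonumber
\end{align}

On $B$, both $u$ and $Q$ vary by $O(w^2)$. Outside $B$,
\begin{align*}
P(r)-P(\rho_c)&=\rho_cD_cu+bu^3+O(w^4),\\
Q-P(\rho_c)&=bu_*^3q+O(w^4).
\end{align*}
Also $m_1^2=O_1(w^3)$. Therefore
\begin{equation}
S=S_B+\frac{bu_*^3}{s_c}(\tau\phi+\phi^3-q)+O_1(w^3).
\label{eq:S}
\end{equation}
Here $S_B=O(w)$ is the linear Taylor term of the first bracket in $u(0)$ and $\epsilon-\epsilon_0$. It is even and supported in $B$. By \eqref{eq:gh}, its integral is $\kappa u_*[\gamma\phi(0)-h]/(s_c\xi)$.

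\textit{(2) Higher moments.} Write $j_2=\frac12s_cv+\tilde\jmath_2$, where
\[
\tilde\jmath_2=\tfrac12(s-s_c)v+(J-s\Pe\,m_1)m_2+s\big(\tfrac{\Pe}2k_3-k_2'\big).
\]
In the first term we truncate $v$ at $\pm w^{5/3}$, which makes that term $O_2(w^{13/6})$. Step (4) removes the truncation. Using \eqref{eq:v}, we replace the $n=2$ equation by
\begin{equation}
\tilde\jmath_2^{\,\prime}+4\rho m_2+\tfrac12as_ck_2=-\tfrac12s_cS .
\label{eq:k2}
\end{equation}
Together with the equations for $n\geq3$, this is a linear system for $k$. Its quadratic form is
\begin{multline*}
\frac{as_c}2\int k_2^2+\sum_{n\geq2}\int\Big[sk_n'^2+n^2\rho k_n^2\\
-(J-s\Pe\,m_1)k_nk_n'-\tfrac{\Pe}2(s-s_c)(k_nk_{n+1})'\Big].
\end{multline*}
Both $s$ and $\rho$ are bounded below, and the coefficients on the second line are $O_2(w^{1/2})$. The form is thus uniformly coercive on $\mathcal W$.

In the dual norm, the source $S_B$ is $O(w^2)$ and all other sources are $O(w^{13/6})$. Setting $u$, $J$ and $m_1$ to zero in the coefficients changes the form by $O(w)$ and makes it mirror symmetric. The source $S_B$ alone then produces an even $k_2$. The Lax--Milgram lemma therefore gives
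\begin{equation}
k_2,\ \tilde\jmath_2=O_2(w^2),\qquad (k_2)_{\rm odd}=O_2(w^{13/6}).
\label{eq:kbounds}
\end{equation}
Since $\rho-\rho_c=O_2(w^{1/2})$, Eq.~\eqref{eq:k2} now implies
\begin{equation}
ak_2+S=\frac{s_c}{\kappa}S-C_1\tilde\jmath_2^{\,\prime}+O_1(w^{5/2}),
\label{eq:stiff}
\end{equation}
where $C_1=a/(4\rho_c+as_c/2)$. This is how the second moment enters $\kappa$.

\textit{(3) Fixed points.} Define a map $(\phi,q_0)\mapsto(\tilde\phi,\tilde q_0)$, with $\tilde u=u_*\tilde\phi$ periodic, by
\begin{gather*}
-\tilde u''+\xi^{-2}(\tilde u-u)=(J/\sigma)'-ak_2-S,\\
\tilde q_0=q_0-(\sigma_cu_*\xi)^{-1}\oint(\rho-\rho_c)\,\dd x .
\end{gather*}
It is continuous and compact on $H^1\times\mathbb R$, since $H^1\subset C^0$ and $L^1\subset H^{-1}$ compactly. Its fixed points satisfy \eqref{eq:v} and have mean density $\rho_c$.

Rescale to $X$ and use \eqref{eq:S}, \eqref{eq:kbounds} and \eqref{eq:stiff}. Up to $O(w^{1/2})$ in $H^1\times\mathbb R$, the map is
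\begin{gather*}
\tilde\phi-\tilde\phi''=\phi-\tau\phi-\phi^3+q-[\gamma\phi(0)-h]\delta(X),\\
\tilde q_0=q_0-\int\phi\,\dd X .
\end{gather*}
Each $\phi_{\mathcal J}$ is a nondegenerate fixed point of this limit, so it has index $\pm1$.

We now use the continuation theorem of~\cite{LS}. It states that if a continuous family of compact maps has nonzero degree in a bounded open tube, and no fixed point on its lateral boundary, then a connected set of fixed points joins the two ends. For small $w$ this applies in a thin tube around $\phi_{\mathcal J}$. The resulting fixed points converge to $\phi_{\mathcal J}$ in $H^1$, uniformly in $\mathcal J$.

\textit{(4) Removing the truncation.} At a fixed point, $v'=O_2(w^2)+O_1(w^2)$ and $v=O_2(w^{3/2})$. Comparing $v$ with its average over an interval of length $w^{-1/2}$ gives $|v|=O(w^{7/4})$. This is below $w^{5/3}$, so the truncation has no effect.

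\textit{(5) The pump.} It remains to make $Q$ periodic. On $B$, the function $r-\rho$ is even up to $O(w^2)$, and its integral is $w\Delta+O(w^2)$. Since $\vartheta'$ is odd, only the even part of $v$ contributes to $\int_B(r-\rho)\mu'$, up to $O(w^4)$.

Put $\hat v=v+C_1\tilde\jmath_2$. By \eqref{eq:S} and \eqref{eq:stiff}, the derivative of $\hat v_{\rm even}$ is $O(w^3)+O_1(w^{5/2})$. Thus $(\xi/u_*)\hat v_{\rm even}$ is uniformly Lipschitz in $X$, up to an error $O(w^{1/2})$. It converges in $L^2$ to the even part of $\phi_{\mathcal J}'$, and hence converges uniformly.

Now consider the window $|x|<w^{-1/6}$. By \eqref{eq:kbounds}, the averages of $v$ and $\hat v$ over it differ by $O(w^{25/12})$. By \eqref{eq:v}, \eqref{eq:S} and \eqref{eq:kbounds}, $v_{\rm even}$ varies across it by $O(w^{25/12})$. On $B$, therefore,
\[
v_{\rm even}=\frac{u_*}{2\xi}\big[\phi_{\mathcal J}'(0^+)+\phi_{\mathcal J}'(0^-)+o(1)\big].
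\]
Since $w\Delta u_*/\xi=2bu_*^3$, we obtain
\[
\oint Q'\,\dd x=bu_*^3\big[\mathcal R(\mathcal J)+o(1)\big].
\]
The left side is continuous on the connected set of fixed points, and changes sign there. It therefore vanishes somewhere, which proves the Lemma.

For the dynamics we argue only by power counting. On the scale $T$, each time derivative carries a factor $w^4$, and is negligible in \eqref{eq:mn}. The continuity equation gives $\partial_T\phi=q''$. Mass accumulates in $B$ at a rate $O(w^6)\ll J$, so $q'$ is continuous.

\subsection{Steady States of the Reduced Model}

\textit{The case $h=0$.} We seek odd solutions, for which \eqref{eq:kink} and the mass constraint hold automatically. With $Y=\Lambda/2$ and $q_0=\mathcal JY>0$, they obey
\begin{equation}
-\phi''+\tau\phi+\phi^3=q_0(1-X/Y),\quad \phi(0)=\phi(Y)=0 .
\label{eq:half}
\end{equation}
Let $A$ be the positive root of $\tau A+A^3=q_0$. Then $0$ is a subsolution and $A$ is a supersolution, so there is a solution with $0<\phi\leq A$ on $(0,Y)$. It is the only positive one, because $(q-\tau\phi-\phi^3)/\phi$ is strictly decreasing in $\phi$.

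Let $\mathcal H=-\partial_X^2+\tau+3\phi^2$. Since $\mathcal H\phi=q+2\phi^3>0$, this operator is positive with Dirichlet conditions and obeys the maximum principle. So $\phi$ depends smoothly on $q_0$. The function $\chi=q_0\,\partial\phi/\partial q_0$ satisfies $\mathcal H\chi=q$ and $\mathcal H(\phi-\chi)=2\phi^3$. Hopf's lemma gives
\begin{equation}
0<\chi'(0)<\phi'(0).
\label{eq:hopf}
\end{equation}
Thus $\phi'(0)/q_0$ is strictly decreasing in $q_0$, and $\mathcal R=2[\phi'(0)-q_0]$ has at most one positive root. Moreover $\mathcal H(-\phi'')=6\phi\phi'^2$, and $-\phi''\geq0$ at both ends, so $\phi$ is concave.

As $Y\to\infty$ at fixed $q_0$, the profile converges locally to a bounded concave solution $\phi_\infty$, which must rise from $0$ to $A$. Its first integral gives $\phi_\infty'(0)^2=\tau A^2+\frac32A^4$. Hence
\[
\frac{\phi'(0)}{q_0}\longrightarrow\frac{\sqrt{\tau+3A^2/2}}{\tau+A^2}.
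\]
For $\tau<1$ this ratio crosses $1$ exactly once, at the value \eqref{eq:A}. For large $\Lambda$, then, $\mathcal R$ changes sign at a unique root, where $\mathcal J\Lambda=2q_0\to2A(\tau+A^2)$.

The Hessian of \eqref{eq:E} splits into odd and even parts. The odd part is positive because $\mathcal H$ is. The even part is shown to be positive in the next subsection. The Lemma and \eqref{eq:Jscale} now give \eqref{eq:current}.

\textit{The case $h\neq0$, $\tau\geq0$.} Here $E$ is strictly convex, with positive Hessian. Its minimisers form a continuous family $\phi_{\mathcal J}$.

For $\mathcal J\to\infty$, the bound $E\leq0$ and the integrated Euler--Lagrange equation give $q_0=O(\mathcal J)$. The maximum principle then gives $\phi=O(\mathcal J^{1/3})$. So $\phi''=O(\mathcal J)$ and, by interpolation, $\phi'=O(\mathcal J^{2/3})$. Hence $\mathcal R<0$ for large $\mathcal J$.

To treat small $\mathcal J$, multiply $q=-\phi''+\tau\phi+\phi^3$ by $\phi'$ and integrate over $(0,\Lambda)$. Using \eqref{eq:kink} and the zero mean, and writing $\phi_0=\phi(0)$, we find
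\begin{equation}
(h-\gamma\phi_0)(\mathcal R+\mathcal J\Lambda)=2\phi_0\,\mathcal J\Lambda .
\label{eq:identity}
\end{equation}
At $\mathcal J=0$, the minimiser converges as $\Lambda\to\infty$ to the unique unconstrained minimiser on the line. This holds because any compactly supported trial function can be given zero mean at an energy cost $O(1/\Lambda)$. The first integral of the limiting profile gives
\[
h-\gamma\phi_0=2\phi_0\sqrt{\tau+\phi_0^2/2}.
\]
This fixes $\phi_0\neq0$ as an increasing function of $h$, and \eqref{eq:region} is equivalent to $\tau+\phi_0^2/2<1$. By \eqref{eq:identity}, $\mathcal R>0$ for large $\Lambda$ and small $\mathcal J>0$. The Lemma applies with $\mathcal J_1>0$, so $J\neq0$.

\subsection{Stability in the Reduced Model}

We linearise about the $h=0$ state. A perturbation $\psi e^{\omega T}$ obeys $\omega\psi=\nu''$ and $\nu=\mathcal H\psi$ on $(0,Y)$, and may be taken even or odd.

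\textit{Even modes.} The pump drops out, and the dynamics is a gradient flow. It suffices to show that
\[
\int_0^Y\big[\psi'^2+(\tau+3\phi^2)\psi^2\big]\dd X+\frac\gamma2\psi(0)^2
\]
is positive. This is immediate for $\tau\geq0$.

For $\tau<0$, let $Y\to\infty$. By concavity, $\phi(Yy)$ and its $y$ derivative converge on $0<y<1$ to the positive root $\Phi$ of $\tau\Phi+\Phi^3=q_0(1-y)$ and to $\dd\Phi/\dd y<0$. The mean value theorem for $\ln|\phi'|$ then gives an $X_1\in(Y/4,Y/2)$ at which $\phi''/\phi'=O(1/Y)$.

On $[X_1,Y]$ we have $-\phi'>0$ and $\mathcal H(-\phi')=q_0/Y>0$, and also $\phi''(Y)=0$. Substitute $\psi=\phi'\zeta$ and integrate by parts. This interval then contributes a positive form plus $O(1/Y)\psi(X_1)^2$.

On the half-line, the limiting form is strictly positive, since $\phi_\infty'>0$, $\mathcal H\phi_\infty'=0$ and $\phi_\infty''(0)<0$. Concavity also gives $\tau+3\phi^2\geq|\tau|$ from a fixed distance up to $X_1$. So the form on $[0,X_1]$ is coercive in $H^1$, uniformly for large $Y$, and absorbs the $O(1/Y)$ term. This also completes Result 2.

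\textit{Odd modes.} Now $\psi(0)=\psi(Y)=\nu(Y)=0$, and the pump imposes $\nu(0)=\psi'(0)$. First replace the last condition by $\nu(0)=0$. That problem is self-adjoint in the inner product $\langle\cdot,\mathcal H\cdot\rangle$. It has a complete set of modes with $\nu_k''=-\lambda_k\psi_k$, $\lambda_k>0$ and $\int\psi_j\nu_k=\delta_{jk}$.

We claim that $\psi_k'(0)\nu_k'(0)>0$, by an argument of the type introduced in~\cite{LN}. Otherwise we may take $\psi_k'(0)\geq0$ and $z'(0)\geq0$, not both zero, where $z=-\nu_k$. These functions satisfy
\[
z''=\lambda_k\psi_k,\qquad \psi_k''-(\tau+3\phi^2)\psi_k=z .
\]
Both initial-value problems have positive Volterra kernels, because $\mathcal H$ is positive. Hence $\psi_k(Y)>0$, which is a contradiction.

Return to the true problem. If $\nu(0)=0$, then $\omega=-\lambda_k<0$ for some $k$. Otherwise normalise $\nu(0)=1$. Integration by parts gives $(\omega+\lambda_k)\int\psi\nu_k=\nu_k'(0)$. The mode expansion of $\psi\in H^2\cap H_0^1$ converges in $H^2$, so the pump condition becomes
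\[
1=F(\omega)\equiv\sum_k\frac{\psi_k'(0)\,\nu_k'(0)}{\omega+\lambda_k}.
\]
All numerators are positive, so $|F(\omega)|\leq F(0)$ whenever $\mathrm{Re}\,\omega\geq0$. At $\omega=0$ we have $\psi=\chi/q_0$, and \eqref{eq:hopf} gives $F(0)<\phi'(0)/q_0=1$. Every odd mode therefore decays.

\end{document}
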